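\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mint}{\times\mkern-19mu\int}
\newcommand{\Sh}{\mathrm{Sh}}
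\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\rec}{\mathrm{rec}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\title{A Short Proof of the Equality of Three Formulas\\ for Brumer--Stark Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dasgupta, Honnor and Spie\ss{} showed that three $p$-adic formulas for Brumer--Stark units agree. We give a short proof of their theorem. The main point is that the integral formula and the cohomological formulas are the values of a single $1$-cocycle on two homologous $1$-cycles.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of a theorem of Dasgupta, Honnor and Spie\ss{} \cite{DHS}: the three $p$-adic formulas for Brumer--Stark units proposed in \cite{Das}, \cite{DS18} and \cite{DS19} define the same element. The theorem links the first formula, which is the one used in explicit class field theory \cite{DK24}, to the third, which predicts the diagonal entries of Gross's regulator matrix.

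The setting is as follows. Let $H$ be a finite abelian extension, with group $G$, of a totally real field $F$ of degree $n$. Choose a finite set $R$ of places of $F$ that includes the infinite and the ramified ones, and a prime $\fp\notin R$ that splits completely in $H$. Put $S=R\cup\{\fp\}$. As in \cite{DHS}, zeta functions are smoothed at one prime $\lambda$, whose norm is a prime number $\ell\ge n+2$ lying below no member of $S$.

Let $\mathfrak P$ be a prime of $H$ above $\fp$. The Brumer--Stark conjecture, now a theorem \cite{DK23,DKSW}, provides an element $u\equiv 1\pmod\lambda$ of $H^*$ that has absolute value $1$ at all places not above $\fp$, and for which $\ord_{\mathfrak P}(u^\sigma)$ is the smoothed partial zeta value $\zeta_{R,\lambda}(\sigma,0)$ for each $\sigma\in G$. Since $H_{\mathfrak P}=F_\fp$, we may form
\[ u_\fp=\sum_{\sigma\in G}u^\sigma\otimes[\sigma^{-1}]\in F_\fp^*\otimes\Z[G]. \]
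The three formulas are candidates $u_1,u_2,u_3$ for this element. The first (\S\ref{s:u1}) is a multiplicative integral attached to a Shintani domain $D$, corrected by a global $\fp$-unit. The other two (\S\ref{s:u2} and \S\ref{s:u3}) are cap products with the Eisenstein cocycle.

\begin{theorem}[Dasgupta--Honnor--Spie\ss]\label{t:main}
For every Shintani domain $D$ for which $\lambda$ is $\pi$-good,
\[ u_1=u_2=u_3\quad\text{in } F_\fp^*\otimes\Z[G]. \]
\end{theorem}

The condition on $D$, recalled in Definition~\ref{d:good}, is the one under which $u_1$ is defined. Under mild hypotheses, Dasgupta and Kakde \cite{DK24} proved that $u_1=u_\fp$ up to roots of unity; see \cite{Hon2} for later work on this ambiguity. Theorem~\ref{t:main} transfers such results to $u_2$ and $u_3$. They play no part in its proof.

The substantial assertion is $u_1=u_3$. After applying $\ord_\fp$ and the $p$-adic logarithm of the norm, it was obtained for $n=2$ in \cite{DS19} and for $n=3$ in \cite{Hon1}. The general proof in \cite{DHS} has three stages. It first constructs two subgroups of units, of coprime indices, that satisfy sign conditions going back to Colmez \cite{Col}, and deduces that $u_1$ and $u_3$ differ by global units. It then proves that both formulas are norm compatible, which for $u_1$ is a long calculation, and removes these units by letting the conductor grow. A further argument treats the case in which $R$ has no finite place.

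Our proof needs none of these stages. Let $E$ be the group of totally positive units that are $1$ modulo the conductor, and let $\Gamma=E\times\langle\pi\rangle$ be the corresponding group of $\fp$-units. We observe that
\[ Z_D=[\pi]\otimes\one_D+\sum_{\epsilon\in E}[\epsilon]\otimes\one_{\epsilon D\cap\pi^{-1}D} \]
is a $1$-cycle of $\Gamma$ with coefficients in the module $\cK$ of cone functions, and that $u_1$, correction factor included, is the value of a $1$-cocycle on $Z_D$. By definition, $u_3$ is the value of the same cocycle on another cycle. Now $\cK$ is an induced $E$-module, so the class of such a cycle is determined by the sum of the $E$-translates of its $[\pi]$-coefficient. For both cycles this sum is the constant function $1$. This is the argument of \S\ref{s:u13}.

One point requires care. The measures involved are integral only for cones that are good for $\lambda$, and intersecting good cones can produce bad ones. We must therefore compare the cycles inside a submodule $\cK^\lambda\subset\cK$. In \S\ref{s:flat} we show that $\cK/\cK^\lambda$ is flat over $\Z[E]$, which allows this. As a result we never assume that $\lambda$ is good for a pair of different domains, a condition that enters \cite{DHS} through \cite[Proposition 6.11]{Hon1}.

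Several ingredients are due to others. The proof of $u_2=u_3$ in \S\ref{s:u23} is a condensed form of the one in \cite[\S7]{DHS}. The description of $H_0(E,\cK)$ by sums of translates is due to Spie\ss{} \cite[\S3]{Sp}. Lemma~\ref{l:signed} is the theorem of Diaz y Diaz and Friedman \cite{DF} on signed fundamental domains, and we include a short version of their proof. The perturbation of cones is an idea of Colmez (see \cite{CDG}). The polyhedral chains of \S\ref{s:flat} are classical in the theory of scissors congruences \cite{Dup}, and have been applied to Eisenstein cocycles by Xu \cite{Xu}. What we add is the comparison through $Z_D$ and the flatness theorem. Apart from textbook material, we quote only the results needed to define the three formulas.

\section{Preliminaries for the integral formula}

\subsection{Notation}

Write $\cO$ for the ring of integers of $F$. An ordering of the real places gives $F\subset\R^n$, and we put $F_+=F\cap\R^n_+$. Let $\ff$ be the conductor of $H/F$ and $G_\ff$ the narrow ray class group modulo $\ff$. If $\fp$ has order $e$ in $G_\ff$, let $\pi\in F_+$ be a generator of $\fp^e$ with $\pi\equiv1\pmod\ff$. We use four subgroups of $F_+$,
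\[ E\subset\Gamma\subset\Gamma_0\subset\Lambda. \]
Here $\Lambda$ consists of the elements that are units at all primes above $\ell$, and $\Gamma_0$ of the $\fp$-units. The group $E$ consists of the units that are $1$ modulo $\ff$, and $\Gamma=E\times\langle\pi\rangle$ of the $\fp$-units that are $1$ modulo $\ff$. They act on functions by $(\gamma f)(x)=f(\gamma^{-1}x)$.

The letter $\fb$ runs over a fixed set of fractional ideals, prime to $S$ and $\ell$, that represent $G_\ff/\langle\fp\rangle$. The Artin symbol of $\fb$ is $\sigma_\fb\in G$. The symbol $C_c$ denotes continuous functions with compact support.

\subsection{Shintani cones}

A \textbf{Shintani cone} is a set $C(v_1,\dots,v_k)=\sum_i\R_+v_i$ with $k\geq1$ and linearly independent $v_i\in F_+$. Its faces are the cones generated by nonempty subsets of the $v_i$. It is \textbf{good} if the $v_i$ can be chosen in $\cO\setminus\lambda$. Let $\cK$ be the group of functions $\R^n_+\to\Z$ generated by the characteristic functions $\one_C$ of Shintani cones, and let $\cK^\lambda$ be the subgroup generated by those of good cones. Both are $\Lambda$-modules, because every element of $\Lambda$ has a positive integer multiple in $\cO\setminus\lambda$.

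A \textbf{Shintani set} is a finite disjoint union of Shintani cones. Since rational polyhedral cones can be triangulated, the intersection of two Shintani sets is again one. A Shintani set has relatively compact image in $\R^n_+/\R_+$, where $E$ acts as a lattice of translations in logarithmic coordinates. Hence its $E$-translates form a locally finite family, and only finitely many of them meet a given Shintani set. For $f\in\cK$ we may therefore put
\[ \Sigma f=\sum_{\epsilon\in E}\epsilon f. \]

\begin{definition}\label{d:good}
A \textbf{Shintani domain} is a Shintani set $D$ with $\Sigma\one_D=1$. The prime $\lambda$ is \textbf{$\pi$-good} for $D$ if there are finitely many good cones $C_j$ and units $\epsilon_j\in E$ with
\begin{equation}\label{e:good}
D=\bigsqcup_jC_j,\qquad \pi^{-1}D=\bigsqcup_j\epsilon_jC_j .
\end{equation}
\end{definition}

We fix such a domain $D$ for the rest of the paper.

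\subsection{Shintani zeta functions}

Let $\A^\ell=F_\fp\times\A^{\fp,\ell}$ be the ring of finite adeles of $F$ away from $\ell$, and let $\phi_\lambda=\one_{\cO\otimes\Z_\ell}-\ell\,\one_{\lambda\otimes\Z_\ell}$, a function on $F\otimes\Q_\ell$. For $f\in\cK$ and $\phi\in C_c(\A^\ell,\Z)$, the series
\[ \sum_{\alpha\in F_+}f(\alpha)\,\phi(\alpha)\,\phi_\lambda(\alpha)\,\mathrm N\alpha^{-s} \]
has a meromorphic continuation that is regular at $s=0$, by Shintani \cite{Shi}. Call its value there $L(f,\phi)$. Substituting $\gamma\alpha$ for $\alpha$ shows that $L(\gamma f,\gamma\phi)=L(f,\phi)$ for $\gamma\in\Lambda$.

Let $R'$ be the set of finite places in $R$, and let $U_{v,\ff}$ be the group of units of $\cO_v$ that are $1$ modulo $\ff\cO_v$. Let $\phi_\fb$ be the characteristic function of the $\Gamma$-stable set
\[ \prod_{v\in R'}U_{v,\ff}\times\prod_{v\notin S,\ v\nmid\ell}\fb^{-1}\cO_v\subset\A^{\fp,\ell}. \]
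For compact open $X\subset F_\fp$ put
\[ \nu_\fb(f)(X)=L(f,\one_X\otimes\phi_\fb). \]
For a Shintani set $C$ we abbreviate $\nu_\fb(\one_C)$ to $\nu_\fb(C)$. Then $\nu_\fb(C)(X)$ is the number $\zeta_{R,\lambda}(\fb,C,X,0)$ of \cite{Das,DHS}. It is an integer when $C$ is a good cone, by \cite[Proposition 3.12]{Das}, which follows Cassou-Nogu\`es \cite{CN}. (Scaling by a power of $\pi$ reduces to the case $X\subset\cO_\fp$.) Thus we have a $\Gamma$-equivariant map into the $\Z$-valued measures,
\[ \nu_\fb\colon\cK^\lambda\longrightarrow\Hom(C_c(F_\fp,\Z),\Z). \]

\section{The integral formula ($u_1$)}\label{s:u1}

Let $\nu$ be a $\Z$-valued measure, and let $g$ be a continuous $F_\fp^*$-valued function that equals $1$ outside a compact set. Modulo $1+\fp^m\cO_\fp$ the function $g$ is locally constant, so we can form the finite product $\prod_{a\ne1}a^{\nu(g^{-1}(a))}$ over its values. The limit of these products as $m\to\infty$ is the \textbf{multiplicative integral} of $g$, an element of $F_\fp^*$.

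\begin{definition}[\cite{Das}]
With $\bO=\cO_\fp\setminus\pi\cO_\fp$, put
\[ u_1(\fb)=\Bigl(\prod_{\epsilon\in E}\epsilon^{\nu_\fb(\epsilon D\cap\pi^{-1}D)(\cO_\fp)}\Bigr)\,\pi^{\nu_\fb(D)(\cO_\fp)}\mint_{\bO}x\,d\nu_\fb(D)(x), \]
and $u_1=\sum_\fb u_1(\fb)\otimes[\sigma_\fb^{-1}]$.
\end{definition}

The exponent of $\pi$ is the smoothed partial zeta value at $0$ of the class of $\fb$ in $G_\ff$.

\section{Preliminaries for the cap product formulas}

\subsection{Chains and cap products}

We compute the homology of a group with coefficients in a module $M$ by means of the chains $(g_0,\dots,g_j)\otimes m$, taken modulo the diagonal action. As usual, $[x_1|\cdots|x_j]$ stands for $(1,x_1,x_1x_2,\dots,x_1\cdots x_j)$. For commuting elements $x,y$ we have
\begin{align}
\partial([x]\otimes m)&=(x^{-1}-1)m,\label{e:d1}\\
\partial\bigl(([x|y]-[y|x])\otimes m\bigr)&=[y]\otimes(x^{-1}-1)m-[x]\otimes(y^{-1}-1)m.\label{e:d2}
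\end{align}
Given a pairing of coefficient modules, the cap product with a homogeneous $i$-cocycle $a$ is
\begin{equation}\label{e:cap}
a\cap\bigl((g_0,\dots,g_j)\otimes m\bigr)=(-1)^i\,(g_i,\dots,g_j)\otimes\bigl(a(g_0,\dots,g_i)\cdot m\bigr);
\end{equation}
see Remark~\ref{r:conv} for the sign. In homology, $a\cap(b\cap x)=(-1)^{\deg a\deg b}\,b\cap(a\cap x)$. A minus sign in front of an element of $F_\fp^*$ means inversion.

\subsection{The Shintani and Eisenstein cocycles}

For $f\in\cK$ and $q\in\R^n$ put $f^q(y)=\lim_{h\to0^+}f(y+hq)$. Suppose that $C=C(v_1,\dots,v_k)$ and $q=\sum q_iv_i$ with all $q_i\ne0$. Then $\one_C^q$ is the characteristic function of the set of nonzero $\sum c_iv_i$ with all $c_i\ge0$, and with $c_i>0$ whenever $q_i<0$. Hence
\begin{equation}\label{e:pert}
\one_C^q-\one_C\ \text{ is a sum of characteristic functions of proper faces of }C.
\end{equation}

A hyperplane spanned by elements of $F$ is orthogonal to some element of $F^*$, so it does not contain $e_1=(1,0,\dots,0)$. For $x_1,\dots,x_n\in\Lambda$ we therefore obtain an element
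\[ \Sh(x_1,\dots,x_n)=\sign\det(x_1,\dots,x_n)\,\one_{C(x_1,\dots,x_n)}^{e_1}\in\cK^\lambda, \]
understood to be $0$ if the $x_i$ are dependent. The map $\Sh$ is $\Lambda$-equivariant, since $\Lambda$ preserves $\R_+e_1$, and it is a homogeneous $(n-1)$-cocycle by \cite[Theorem 1.1]{CDG}. The two versions of the Eisenstein cocycle are
\[ \omega_\fb=\nu_\fb\circ\Sh\quad\text{on }\Gamma,\qquad \Eis(x_1,\dots,x_n)=L(\Sh(x_1,\dots,x_n),\,\cdot\,)\quad\text{on }\Lambda. \]
The values of $\Eis$ are $\Z$-valued measures on $\A^\ell$ \cite[Definition 4.5 and Lemma 5.1]{DS18}.

\subsection{The $1$-cocycle attached to the identity}

Define $\psi\colon F_\fp^*\to F_\fp^*$ by $\psi(x)=x$ if $x\in\cO_\fp$ and $\psi(x)=1$ otherwise. For $\gamma\in F_\fp^*$, the function $z(\gamma)=\psi/\gamma\psi$ is equal to the constant $\gamma$ near $0$, so it lies in $C_c(F_\fp,F_\fp^*)$. This defines a $1$-cocycle $z$, whose class is called $c_{\mathrm{id}}$ in \cite{DS18,DHS}. We make it homogeneous by setting $z(1,\gamma)=z(\gamma)$. For $\epsilon\in E$, the functions $z(\epsilon)$ and $z(\pi)$ are $1$ outside $\cO_\fp$, and for $x\in\cO_\fp$ we have
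\begin{equation}\label{e:z}
z(\epsilon)(x)=\epsilon,\qquad z(\pi)(x)=\begin{cases}x&\text{if }x\in\bO,\\ \pi&\text{if }x\in\pi\cO_\fp.\end{cases}
\end{equation}

\subsection{Fundamental classes}

Choose a basis $\gamma_1,\dots,\gamma_{n-1}$ of $E$ with
\begin{equation}\label{e:or}
\det\bigl((1,\dots,1),\Log\gamma_1,\dots,\Log\gamma_{n-1}\bigr)>0,
\end{equation}
where $\Log$ is the coordinatewise logarithm, and put $\gamma_n=\pi$. The cycle
\[ \eta=-\sum_{\tau\in S_n}\sign(\tau)\,[\gamma_{\tau(1)}|\cdots|\gamma_{\tau(n)}] \]
generates $H_n(\Gamma,\Z)$. It is the generator of \cite[\S4.6]{DHS}: expanding the determinant used there along its last column gives the sign $-1$ for a basis satisfying \eqref{e:or}.

The same recipe with $\ff=1$ gives a generator $\eta_0$ of $H_n(\Gamma_0,\Z)$. The two bases define the same orientation of $\Gamma\otimes\R=\Gamma_0\otimes\R$. So $\eta$ and $\eta_0$ are compatible fundamental classes for a finite covering of tori, and $\eta$ is the transfer of $\eta_0$.

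\section{The adelic formula ($u_2$)}\label{s:u2}

Let $\I=(\A^{\fp,\ell})^*$. It contains $U=\prod\cO_v^*$ and $U_\ff=\prod U_{v,\ff}$, and we let $U^R\subset U_\ff$ be the subgroup of elements with component $1$ at each $v\in R'$. We have $\Lambda\cap U=\Gamma_0$ and $\Lambda\cap U_\ff=\Gamma$. Weak approximation identifies $\I/\Lambda U_\ff$ with $G_\ff/\langle\fp\rangle$, an idele with trivial components at $R'$ corresponding to the class of its ideal. Composing with the Artin map gives the reciprocity map $\rec\colon\I\to G\subset\Z[G]$.

Let $\cF\subset\I$ be a union of cosets of $U$, one from each class of $\I/\Lambda U$. Put $M=C_c(\I/U^R,\Z[G])$. The function $\one_\cF\cdot\rec\in M$ is fixed by $\Gamma_0$, so it gives a class
\[ \rho=\eta_0\otimes(\one_\cF\cdot\rec)\in H_n(\Lambda,M). \]
This is the class $\rho_{H/F}=\rec\cap\vartheta^\fp$ of \cite[\S5]{DHS}, with Shapiro's isomorphism written out.

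The space $\I/U^R$ is the product of $\prod_{v\in R'}F_v^*$ and the discrete group of fractional ideals $\fa$ prime to $S$ and $\ell$. For compact open $Y\subset\prod_{v\in R'}F_v^*$, send the characteristic function of $Y\times\{\fa\}$ to that of $Y\times\prod_{v\notin S,\,v\nmid\ell}\fa\cO_v\subset\A^{\fp,\ell}$. Tensoring with functions on $F_\fp$ gives a $\Lambda$-equivariant map
\[ \Delta\colon C_c(F_\fp,F_\fp^*)\otimes M\longrightarrow C_c(\A^\ell,F_\fp^*)\otimes\Z[G]. \]

\begin{definition}[\cite{DS18}, in the form of {\cite[\S5]{DHS}}]
Pairing functions with measures by the multiplicative integral, put
\[ u_2=\Eis\cap\Delta_*(z\cap\rho)\in F_\fp^*\otimes\Z[G]. \]
\end{definition}

\section{The $\fp$-unit formula ($u_3$)}\label{s:u3}

\begin{definition}[\cite{DS19}, in the form of {\cite[\S6]{DHS}}]
Put
\[ u_3(\fb)=(-1)^{n+1}\,z\cap(\omega_\fb\cap\eta)\in F_\fp^*,\qquad u_3=\sum_\fb u_3(\fb)\otimes[\sigma_\fb^{-1}]. \]
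\end{definition}

\begin{remark}\label{r:conv}
We have made explicit two normalizations that are implicit in \cite{DHS}. First, sign conventions for cap products vary, and changing them may invert $u_2$ and $u_3$ simultaneously. Formula \eqref{e:cap} reproduces the signs $(-1)^{n-1}$ and $-1$ that the two cap products carry in \cite[\S6.2]{DHS}. Second, we read the coefficient $\rec_{H/F}(\fb)$ of \cite[\S4.3]{DHS} as $[\sigma_\fb^{-1}]$. Then $\fb$ contributes to the same component of $u_1$ and of $u_3$, as it does in \cite[\S8]{DHS}.
\end{remark}

\section{Equality of $u_2$ and $u_3$}\label{s:u23}

\begin{theorem}\label{t:23}
The elements $u_2$ and $u_3$ are equal.
\end{theorem}

\begin{proof}
For $m\in M^\Gamma$ and $\beta\in\Lambda$ we have, in $H_n(\Lambda,M)$,
\begin{equation}\label{e:rules}
\eta_0\otimes\sum_{\gamma\in\Gamma_0/\Gamma}\gamma m=\eta\otimes m,\qquad \eta\otimes\beta m=\eta\otimes m.
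\end{equation}
The first identity holds because $\eta$ is the transfer of $\eta_0$, and the second because an abelian group acts trivially on its own homology \cite[III.8--9]{Br}.

The group $\Gamma_0/\Gamma$ acts freely on the finite set $\cF/U_\ff$. If two elements of this set differ by $\beta\in\Lambda$, then $\beta\in\Lambda\cap U=\Gamma_0$, by the choice of $\cF$. Since $\I=\Lambda\cF$, the orbits correspond bijectively to the elements of $\I/\Lambda U_\ff$. The first identity in \eqref{e:rules} now gives $\rho=\sum_x\eta\otimes\one_{xU_\ff}[\rec(x)]$, where $x$ runs over a certain system of representatives of $\I/\Lambda U_\ff$. By the second, any other system will do. We take ideles $x_\fb$ with ideal $\fb^{-1}$ and trivial components at $R'$, and obtain
\[ \rho=\sum_\fb\eta\otimes\one_{x_\fb U_\ff}[\sigma_\fb^{-1}]. \]
For $g\in C_c(F_\fp,F_\fp^*)$ we have $\Delta(g\otimes\one_{x_\fb U_\ff})=g\otimes\phi_\fb$. On $\Gamma$, integrating $g\otimes\phi_\fb$ against $\Eis$ is by definition the same as integrating $g$ against $\omega_\fb$. As $\eta$ involves only elements of $\Gamma$, it follows that
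\[ u_2=\sum_\fb\bigl(\omega_\fb\cap(z\cap\eta)\bigr)\otimes[\sigma_\fb^{-1}]. \]
Finally, $\omega_\fb\cap(z\cap\eta)=(-1)^{n-1}z\cap(\omega_\fb\cap\eta)=u_3(\fb)$.
\end{proof}

\section{Equality of $u_1$ and $u_3$}\label{s:u13}

Theorem~\ref{t:main} follows from Theorem~\ref{t:23} and the next result.

\begin{theorem}\label{t:13}
For every $\fb$ we have $u_1(\fb)=u_3(\fb)$.
\end{theorem}

In this section we use that $\cK/\cK^\lambda$ is flat over $\Z[E]$. This is proved independently in \S\ref{s:flat}.

\begin{lemma}\label{l:acyclic}
We have $H_1(E,\cK^\lambda)=0$, and $\Sigma$ is injective on $H_0(E,\cK^\lambda)$.
\end{lemma}

\begin{proof}
Both statements hold for $\cK$. Indeed, $\cK=\bigoplus_{\epsilon\in E}\one_{\epsilon D}\cK\cong\Z[E]\otimes\one_D\cK$ is induced, and $f=\sum_\epsilon\one_{\epsilon D}f$ has the same class in $H_0(E,\cK)$ as $\one_D\Sigma f$. By flatness, $H_i(E,\cK/\cK^\lambda)=0$ for $i=1,2$. So $H_i(E,\cK^\lambda)\to H_i(E,\cK)$ is injective for $i=0,1$.
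\end{proof}

\begin{definition}
A $1$-cycle of $\Gamma$ with coefficients in $\cK^\lambda$ is a \textbf{Shintani cycle} if it has the form
\[ [\pi]\otimes f+\sum_{\epsilon\in E}[\epsilon]\otimes f_\epsilon\qquad\text{with }\Sigma f=1. \]
\end{definition}

\begin{proposition}\label{p:unique}
Any two Shintani cycles have the same class in $H_1(\Gamma,\cK^\lambda)$.
\end{proposition}

\begin{proof}
Their difference is $[\pi]\otimes f$ plus a chain of $E$, where $\Sigma f=0$. By Lemma~\ref{l:acyclic}, $f$ is a sum of terms $(\epsilon^{-1}-1)m$ with $\epsilon\in E$ and $m\in\cK^\lambda$. By \eqref{e:d2}, the chain $[\pi]\otimes(\epsilon^{-1}-1)m$ differs from $[\epsilon]\otimes(\pi^{-1}-1)m$ by a boundary. The difference is therefore homologous to a cycle of $E$, and $H_1(E,\cK^\lambda)=0$.
\end{proof}

Define a homomorphism $J_\fb$ from $1$-chains to $F_\fp^*$ by
\[ J_\fb([\gamma]\otimes f)=\mint_{F_\fp}z(\gamma)\,d\nu_\fb(f). \]
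By \eqref{e:cap} we have $J_\fb(Y)=-z\cap\nu_\fb(Y)$, so the value of $J_\fb$ on a cycle $Y$ depends only on its class in $H_1(\Gamma,\cK^\lambda)$. It remains to show that $u_1(\fb)$ and $u_3(\fb)$ are both values of $J_\fb$ on Shintani cycles.

\begin{lemma}\label{l:u1}
The chain $Z_D=[\pi]\otimes\one_D+\sum_{\epsilon\in E}[\epsilon]\otimes\one_{\epsilon D\cap\pi^{-1}D}$ is a Shintani cycle, and $J_\fb(Z_D)=u_1(\fb)$.
\end{lemma}

\begin{proof}
By \eqref{e:good}, the set $\epsilon D\cap\pi^{-1}D$ is the disjoint union of the good cones $\epsilon_jC_j$ with $\epsilon_j=\epsilon$. So $Z_D$ has coefficients in $\cK^\lambda$, and \eqref{e:d1} gives
\[ \partial Z_D=\one_{\pi^{-1}D}-\one_D+\sum_j(\one_{C_j}-\one_{\epsilon_jC_j})=0. \]
Since $\Sigma\one_D=1$, it is a Shintani cycle. By \eqref{e:z},
\[ J_\fb(Z_D)=\Bigl(\prod_{\epsilon\in E}\epsilon^{\nu_\fb(\epsilon D\cap\pi^{-1}D)(\cO_\fp)}\Bigr)\,\pi^{\nu_\fb(D)(\pi\cO_\fp)}\mint_{\bO}x\,d\nu_\fb(D)(x). \]
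This is $u_1(\fb)$, because equivariance gives
\[ \nu_\fb(D)(\pi\cO_\fp)=\nu_\fb(\pi^{-1}D)(\cO_\fp)=\sum_j\nu_\fb(\epsilon_jC_j)(\cO_\fp)=\nu_\fb(D)(\cO_\fp).\qedhere \]
\end{proof}

\begin{lemma}[Diaz y Diaz--Friedman \cite{DF}]\label{l:signed}
The function
\[ B=\sum_{\tau\in S_{n-1}}\sign(\tau)\,\Sh[\gamma_{\tau(1)}|\cdots|\gamma_{\tau(n-1)}] \]
satisfies $\Sigma B=1$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so let $n\geq2$. For $t\in\R^{n-1}$ put $\gamma^t=\prod_i\gamma_i^{t_i}\in\R^n_+$. Triangulate $\R^{n-1}$ by the integer translates of the simplices $T_\tau=\{1\ge t_{\tau(1)}\ge\dots\ge t_{\tau(n-1)}\ge0\}$. Let $\Phi\colon\R^{n-1}\to\R^n_+$ be affine on each simplex and equal to $\gamma^t$ on $\Z^{n-1}$. Translating $t$ by $a\in\Z^{n-1}$ multiplies both $\Phi(t)$ and $\gamma^t$ by $\gamma^a$. So these two maps, and the straight-line homotopy between them, descend to maps of tori
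\[ \R^{n-1}/\Z^{n-1}\longrightarrow\R^n_+/\R_+E. \]
Orient the target so that the Jacobian of any such map $\Psi$ has the sign of $\det(\Psi,\partial_1\Psi,\dots,\partial_{n-1}\Psi)$. By \eqref{e:or}, $\gamma^t$ induces an orientation-preserving diffeomorphism. Hence $\Phi$ has degree $1$.

Write $[\gamma_{\tau(1)}|\cdots|\gamma_{\tau(n-1)}]=(g_0,\dots,g_{n-1})$. On $T_\tau$ we have $\Phi(t)=g_0+\sum_it_{\tau(i)}(g_i-g_{i-1})$, so the determinant above equals $\sign(\tau)\det(g_0,\dots,g_{n-1})$. When it is nonzero, $\Phi$ maps the interior of $T_\tau$ bijectively onto the set of rays in $C(g_0,\dots,g_{n-1})$. Counting preimages with signs gives $\Sigma B(y)=1$ for all $y$ outside a locally finite union of cones, each contained in a hyperplane spanned by elements of $F$. For an arbitrary $y$, the point $y+he_1$ avoids this union for small $h>0$. By the definition of $\Sh$, we get $\Sigma B(y)=\lim_{h\to0^+}\Sigma B(y+he_1)=1$.
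\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:13}]
Consider the cycle $Z=(-1)^n\,\Sh\cap\eta$. It has coefficients in $\cK^\lambda$, and
\[ J_\fb(Z)=(-1)^{n+1}z\cap(\omega_\fb\cap\eta)=u_3(\fb). \]
By \eqref{e:cap},
\[ Z=\sum_{\tau\in S_n}\sign(\tau)\,[\gamma_{\tau(n)}]\otimes(\gamma_{\tau(1)}\cdots\gamma_{\tau(n-1)})^{-1}\,\Sh[\gamma_{\tau(1)}|\cdots|\gamma_{\tau(n-1)}]. \]
The terms with $\tau(n)\neq n$ form a chain of $E$, and the others add up to $[\pi]\otimes(\gamma_1\cdots\gamma_{n-1})^{-1}B$. So $Z$ is a Shintani cycle by Lemma~\ref{l:signed}. Lemma~\ref{l:u1} and Proposition~\ref{p:unique} now give
\[ u_1(\fb)=J_\fb(Z_D)=J_\fb(Z)=u_3(\fb).\qedhere \]
\end{proof}

\begin{remark}
Without flatness, the same argument shows that $Z-Z_D$ bounds a chain with coefficients in $\cK$. That chain involves finitely many cones, and they are all good unless $\lambda$ lies in a finite set depending on $D$. The only purpose of \S\ref{s:flat} is to cover these remaining primes.
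\end{remark}

\section{Flatness modulo good cones}\label{s:flat}

\begin{theorem}\label{t:flat}
The $\Z[E]$-module $\cK/\cK^\lambda$ is flat.
\end{theorem}

We filter by dimension. Let $\cK_k$ and $\cK_k^\lambda$ be generated by the Shintani cones, respectively the good cones, of dimension at most $k$; in particular $\cK_0=0$. The letters $V,W$ denote nonzero subspaces of $\R^n$ spanned by elements of $F_+$, and $E_V$ is the stabilizer of $V$ in $E$. Let $P(V)$ be the group of functions on $V$, taken up to equality almost everywhere, generated by the $\one_C$ for Shintani cones $C$ spanning $V$. Let $P^\lambda(V)$ be the subgroup generated by the good ones. Put
\[ Q(V)=P(V)/P^\lambda(V),\qquad P_k=\bigoplus_{\dim V=k}P(V),\qquad P_k^\lambda=\bigoplus_{\dim V=k}P^\lambda(V). \]

\begin{lemma}\label{l:graded}
For $1\le k\le n$ there is an exact sequence of $E$-modules
\[ 0\to\cK_{k-1}/\cK_{k-1}^\lambda\to\cK_k/\cK_k^\lambda\to\bigoplus_{\dim V=k}Q(V)\to0. \]
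\end{lemma}

\begin{proof}
Restriction to the subspaces of dimension $k$ gives surjections $\cK_k\to P_k$ and $\cK_k^\lambda\to P_k^\lambda$, which vanish on $\cK_{k-1}$ and $\cK_{k-1}^\lambda$. By the snake lemma it suffices to show that these are the kernels. We treat the second map; the first is handled in the same way.

Modulo $\cK_{k-1}^\lambda$, an element of the kernel is a finite sum $\sum_Vf_V$, where $f_V$ is a combination of good cones spanning $V$ and vanishes almost everywhere on $V$. Away from the finitely many hyperplanes of $V$ that bound these cones, $f_V$ is locally constant, hence zero. If $q\in V$ avoids these hyperplanes, it follows that $f_V^q=0$. So $f_V=f_V-f_V^q$ lies in $\cK_{k-1}^\lambda$ by \eqref{e:pert}, since faces of good cones are good.
\end{proof}

\begin{lemma}\label{l:complex}
Suppose that $V$ has dimension $k$ and contains a totally positive element $x\in\cO\setminus\lambda$. Then there is an exact sequence of $E_V$-modules
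\[ 0\to Q(V)\to\bigoplus_{\substack{W\subset V\\ \dim W=k-1}}Q(W)\to\dots\to\bigoplus_{\substack{W\subset V\\ \dim W=1}}Q(W)\to0. \]
\end{lemma}

\begin{proof}
Elements of $E_W$ have positive eigenvalues on $W$, so we can orient all the subspaces $W$ compatibly with the action of $E$. For $v_1,\dots,v_j\in F_+$ let $\langle v_1,\dots,v_j\rangle\in P_j$ be $0$ if the $v_i$ are dependent, and otherwise $\pm\one_{C(v_1,\dots,v_j)}$ according to the orientation they define. Put $P_0=P_0^\lambda=\Z$, generated by the empty symbol. Define $\partial\colon P_j\to P_{j-1}$ and $c_x\colon P_j\to P_{j+1}$ by
\[ \partial\langle v_1,\dots,v_j\rangle=\sum_{i=1}^j(-1)^{i-1}\langle v_1,\dots,\widehat{v_i},\dots,v_j\rangle,\qquad c_x\langle v_1,\dots,v_j\rangle=\langle x,v_1,\dots,v_j\rangle. \]

These maps are well defined. On $P(W)$, the map $c_x$ is zero if $x\in W$, and is otherwise, up to sign, $f\mapsto f\otimes\one_{\R_+x}\in P(W\oplus\R x)$. For $\partial$, slice all cones by the hyperplane $\Tr=1$. Integration over the oriented slices embeds $P_j$ in the dual of the space of smooth $(j-1)$-forms, because distinct subspaces of equal dimension meet in a null set. The symbol $\langle v_1,\dots,v_j\rangle$ becomes integration over the affine simplex with vertices $v_i/\Tr v_i$, degenerate or not. By Stokes' theorem, $\partial$ is then the transpose of the exterior derivative; for $j=1$ it is the total mass.

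The formulas show that $\partial$ is $E$-equivariant, that $\partial^2=0$, and that $\partial c_x+c_x\partial=1$. Both maps preserve the span of the symbols with entries in $V$. Both also preserve $P_\bullet^\lambda$, which is the span of the symbols with entries in $\cO\setminus\lambda$. So $\partial$ induces a complex as in the statement, and $c_x$ contracts it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flat}]
Flatness over group rings is preserved by direct sums, direct summands, extensions, induction and restriction. It also passes to the kernel of a surjection between flat modules. The last term in Lemma~\ref{l:graded} is a direct sum of modules induced from the $E_V$-modules $Q(V)$. So it is enough to show that each $Q(V)$ is flat over $\Z[E_V]$, which we do by induction on $k=\dim V$.

Suppose first that $V$ contains a totally positive element of $\cO\setminus\lambda$. In Lemma~\ref{l:complex}, every term after $Q(V)$ is a direct sum of modules induced from the $(E_V\cap E_W)$-modules $Q(W)$ with $\dim W<k$. These terms are flat by the inductive hypothesis. Taking kernels from right to left, we find that $Q(V)$ is flat.

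Otherwise $V$ contains no good cone, and $Q(V)=P(V)$ is a direct summand of the $E_V$-module $P_k$. Cutting along the translates of $D$ gives
\[ P_k=\bigoplus_{\epsilon\in E}\one_{\epsilon D}P_k\cong\Z[E]\otimes\one_DP_k. \]
The group $\one_DP_k$ is torsion-free, so $P_k$ is flat over $\Z[E]$. Hence $Q(V)$ is flat over $\Z[E_V]$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\end{document}
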